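\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\dn}{\partial_{\mathbf n}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{assumption}[theorem]{\bf Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Best rational approximation]{Best rational approximation of piecewise analytic functions}
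\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{41A20, 41A44, 31A15, 47B35}
\keywords{Rational approximation, splines, Stahl's theorem, Hankel operators, reduced energy}

\begin{abstract}
We study the error $E_n(f)$ of the best uniform approximation on $[-1,1]$ by rational functions of degree $n$, for a function $f$ with finitely many power singularities. If $f$ can be continued analytically outside a polar set, we prove that $E_n(f)\sim Ce^{-\pi\sqrt{\gamma n}}$ and identify $C$. This extends Stahl's theorem on $\abs{x}^\alpha$ to all continuous splines and semialgebraic functions that are not analytic. The constant is the same for real and complex approximants. It involves an interaction between the singularities, given by an extremal problem in the disk. The same argument yields the asymptotics of the singular values of the associated Hankel operators.
\end{abstract}

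\maketitle

\section{Introduction}

\subsection{Overview}

Rational functions resolve an isolated singularity by placing their poles near it. For singularities of power type this leads to root-exponential convergence. Let us recall what is known about the precise rate.

For a real continuous function $f$ on $[-1,1]$, let $E_n(f)$ be its distance in the uniform norm from the real rational functions of degree at most $n$. If complex coefficients are allowed, we write $E_n^{\C}(f)$. The root-exponential decay of $E_n(\abs x)$ was discovered by D.~Newman \cite{Newman}. After a long series of improvements, H.~Stahl \cite{Stahl1,Stahl2} found that
\begin{equation}
\lim_{n\to\infty}e^{\pi\sqrt{\alpha n}}E_n(\abs{x}^\alpha)=4^{1+\alpha/2}\abs{\sin(\pi\alpha/2)},\quad \alpha>0 .
\label{Stahl}
\end{equation}

Soon after Newman's paper, P.~Sz\"usz and P.~Tur\'an \cite{ST} and A.~A.~Gonchar \cite{Gonchar} turned to functions with more general singularities. Let $-1=x_0<x_1<\dots<x_m<x_{m+1}=1$, $m\geq1$. Suppose that on $[x_j,x_{j+1}]$ the function $f$ coincides with a function $f_j$ analytic near this segment, and that
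\begin{equation}
f_j(x)-f_{j-1}(x)=b_j(x-x_j)^{d_j}+\cdots,\quad b_j\neq0,\quad d_j\geq1;
\qquad
\frac1\gamma:=\sum_{j=1}^m\frac1{d_j}.
\label{knots}
\end{equation}
N.~S.~Vyacheslavov \cite{Vya} obtained an upper bound for $E_n(f)$ with the exponent $-\pi\sqrt{\gamma n}$ and showed that it is sharp for particular functions. Very recently, D.~Darrow \cite[Theorem~12.1]{Darrow} proved that
\begin{equation}
\log E_n(f)=-\pi\sqrt{\gamma n}+o(\sqrt n)
\label{Darrow}
\end{equation}
for all such $f$. This determines $E_n(f)$ up to a factor $e^{o(\sqrt n)}$. To our knowledge, it has remained open whether a relation of the type \eqref{Stahl} holds for functions with several knots, even for a general broken line.

Here we answer this question. First, we replace $o(\sqrt n)$ in \eqref{Darrow} by $O(1)$, with no further assumptions. Secondly, we show that $e^{\pi\sqrt{\gamma n}}E_n(f)$ has a limit, and we identify it, whenever the pieces of $f$ continue analytically outside a polar set. The continuations may be multivalued, and singularities of fractional order are allowed.

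\subsection{Outline of results}

We begin with entire pieces, which includes all continuous splines. The next two statements are special cases of Theorem~\ref{main}.

\begin{theorem}\label{spline}
Let $f$ be as in \eqref{knots}, with entire functions $f_0,\dots,f_m$. Then
\begin{equation}
\lim_{n\to\infty}e^{\pi\sqrt{\gamma n}}E_n(f)
=\lim_{n\to\infty}e^{\pi\sqrt{\gamma n}}E^{\C}_n(f)
=2\Bigl(\sC\prod_{j=1}^m\abs{b_j}^{1/d_j}\Bigr)^{\gamma}.
\label{splinelim}
\end{equation}
The number $\sC>0$ is given by \eqref{C} below. It depends only on the knots $x_j=\cos\theta_j$, $0<\theta_j<\pi$, and on which of the functions $f_j$ are identical. If $f_{j+2}=f_j$ for all $j$, then
\begin{equation}
\sC=\prod_{j}2(1-x_j^2)\prod_{j<k}
\left|\frac{\sin\frac12(\theta_j+\theta_k)}{\sin\frac12(\theta_j-\theta_k)}\right|^{2(-1)^{j+k}}.
\label{Calt}
\end{equation}
If the knots are the zeros of the Chebyshev polynomial of degree $m$, then $\sC=2m^{-m}$ for arbitrary pieces.
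\end{theorem}

\begin{theorem}\label{alg}
If $f$ is a continuous semialgebraic function on $[-1,1]$ which is not analytic on $[-1,1]$, then $E_n(f)\sim E_n^{\C}(f)\sim Ce^{-\pi\sqrt{\gamma n}}$ with some $C>0$ and some rational $\gamma>0$. Further, for $f(x)=(1-x)^\alpha(1+x)^\beta$ with non-integer $\alpha,\beta>0$,
$$
E_n(f)\sim 2^{2+\alpha+\beta}\abs{\sin\pi\alpha}^{\frac{\beta}{\alpha+\beta}}\abs{\sin\pi\beta}^{\frac{\alpha}{\alpha+\beta}}
\exp\Bigl(-2\pi\sqrt{\tfrac{\alpha\beta}{\alpha+\beta}\,n}\Bigr).
$$
\end{theorem}

\begin{remark}
\begin{enumerate}[1.]
\item
Formula \eqref{Calt} applies to $f=\abs{p}$, where $p$ is a real polynomial whose zeros in $(-1,1)$ are simple. For $p(x)=x$ it gives Stahl's constant $8$. Relation \eqref{Stahl} is not used in our proofs.
\item
For a fixed degree, complex approximants to a real function can be better than real ones \cite{SV}. By \eqref{splinelim}, they give no asymptotic gain here. This seems to be new already for $\abs{x}$.
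\item
The error $E_n(f)$ is asymptotic to the $n$th singular value of the Hankel matrix of Chebyshev coefficients of $f$; compare Theorems~\ref{Hankel} and \ref{main}. Thus the error estimate of the Carath\'eodory--Fej\'er method \cite{TG} is asymptotically exact for these functions.
\item
We obtain no rate of convergence in \eqref{splinelim}. Without a continuation hypothesis, we do not claim that the limit exists.
\end{enumerate}
\end{remark}

\subsection{Some ideas of the proof}

We pass to the function $\varphi(z)=f((z+z^{-1})/2)$ on the unit circle, and regard the degree $n$ as a function of $\lambda=-\log E_n(f)$. Then \eqref{splinelim} amounts to an expansion $n=k_2\lambda^2+k_1\lambda+o(\lambda)$.

The coefficient $k_2$ is a sum of contributions of the individual singularities. This resembles the localization principle of A.~Pushnitski and D.~Yafaev \cite{PY} for singular values in the power scale. The coefficient $k_1$ is not local. A number of poles of order $\lambda$ stays away from the singularities and has to separate the branches of $\varphi$ in the disk. For functions with no singularities on the set of approximation, the cost of this separation is a minimal condenser capacity, as shown by A.~A.~Gonchar and E.~A.~Rakhmanov \cite{GR}. In our case the plates of the condenser touch, and only the finite part of its capacity enters.

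We do not construct any approximants. We use only that the error of a best approximant oscillates (by Chebyshev's theorem) or winds (by the Adamyan--Arov--Krein theorem) twice for each pole. Near the singularities, Green's formula shows that this ratio cannot be exceeded. Away from them, the same follows from a lemma of A.~Eremenko and M.~Sodin \cite{ES}. So all these inequalities must be asymptotic equalities. This forces the logarithm of the error, divided by $\lambda$, to converge along subsequences to a solution of the extremal problem.

Stahl's proof of \eqref{Stahl} also starts from the alternation of the error. Hankel operators were used for approximation at a geometric rate by O.~G.~Parfenov \cite{Parfenov} and, together with potential theory on Riemann surfaces, in \cite{BSY}.

\subsection{The structure of the paper}

Section~2 collects the facts that we need. In Section~3 we define the extremal problem, state the technical Theorems~\ref{core} and \ref{complex}, and derive the main results from them. Section~4 treats the neighbourhoods of the singularities and Section~5 the rest of the disk. The Appendix contains a proof of the Eremenko--Sodin lemma in the form used here.

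\section{Background information}

\subsection{Best approximants and Hankel operators}

We denote by $\D$ the open unit disk and by $\T$ the positively oriented unit circle. Zeros and poles are counted with multiplicities. The first statement is Chebyshev's alternation theorem.

\begin{proposition}\cite[Chapter II]{Achieser}\label{Cheb}
For real $f\in C[-1,1]$, the distance $E_n(f)$ is attained at some $r$. If $r$ has degree $k\leq n$, then $f-r$ takes the values $\pm E_n(f)$ alternately at $n+k+2$ points.
\end{proposition}

Let $P_-$ be the orthogonal projection of $L^2(\T)$ onto the orthogonal complement of the Hardy class $H^2$. For $\varphi\in C(\T)$, the Hankel operator $g\mapsto P_-(\varphi g)$ on $H^2$ is compact. We denote its singular values by $s_0(\varphi)\geq s_1(\varphi)\geq\cdots$. Let $H^\infty_n$ consist of the meromorphic functions in $\D$ that have at most $n$ poles and are bounded near $\T$. The next statement combines the Adamyan--Arov--Krein theorem \cite{AAK} with the index formula and the regularity theorem for best meromorphic approximants.

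\begin{proposition}\cite[Section 4.1 and Chapter 7]{Peller}\label{AAK}
Let $\varphi$ be H\"older continuous. Then $s_n(\varphi)=\min\{\norm{\varphi-r}_{L^\infty(\T)}:r\in H^\infty_n\}$. Suppose that $s_n(\varphi)>0$, and let $k\leq j<k+m$ be all the indices with $s_j(\varphi)=s_n(\varphi)$. Then the minimizer $r$ has $k$ poles and is continuous up to $\T$. On $\T$, the function $\varphi-r$ has constant modulus $s_n(\varphi)$ and winding number $-(2k+m)$.
\end{proposition}

\subsection{Functions whose Laplacian is bounded above}

Laplacians are understood in the sense of distributions. Integrals with no measure indicated are taken with respect to area, or arc length on $\T$. We write $x^\pm=\max\{\pm x,0\}$. Recall that the gradient of a function of class $W^{1,2}$ vanishes a.e.\ on its zero set.

A compact set $S$ is \emph{polar} if it has zero logarithmic capacity. In this case there are smooth functions $0\leq\beta_i\leq1$, equal to $1$ near $S$, whose supports shrink to $S$ and which tend to zero in $W^{1,2}$.

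\begin{lemma}\label{Sob}
Let $\mu\geq0$ be a Radon measure on an open set $\Omega\subset\C$, and let $S$ be a compact polar set. Suppose that $0\leq u\leq1$ and that $\Delta u\leq\mu$ in $\Omega\setminus S$. Then $\Delta u\leq\mu$ in $\Omega$, the measure $\Delta u$ vanishes on $S$, $u\in W^{1,2}_{\rm loc}(\Omega)$, and
\begin{equation}
\int\phi\abs{\nabla u}^2\leq\int\phi\,d\mu+\frac12\int(1-u)^2\Delta\phi,\quad 0\leq\phi\in C_0^\infty(\Omega).
\label{Cacc}
\end{equation}
\end{lemma}

\begin{proof}
Locally, let $p$ be a subharmonic function with $\Delta p=\mu$. Then $p-u$ is subharmonic off $S$ and locally bounded above, so it is subharmonic across $S$ (see \cite[Theorem~3.6.1]{Ransford}). For smooth $u$, inequality \eqref{Cacc} follows from $\abs{\nabla u}^2=(1-u)\Delta u+\frac12\Delta(1-u)^2$. The general case follows by mollification. Finally, for a compact $S'\subset S\cap\Omega$ and the corresponding $\beta_i$, we have $(\Delta u)(S')=-\lim\int\nabla u\cdot\nabla\beta_i=0$.
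\end{proof}

By \eqref{Cacc} and Rellich's theorem, a uniformly bounded sequence with $\Delta u_n\leq\mu_n$, where the positive measures $\mu_n$ are locally uniformly bounded, has an a.e.\ convergent subsequence.

The following fact goes back to \cite{ES,EFS}. It is proved in the Appendix.

\begin{proposition}\label{ESlemma}
Let $\{u_j\}$ be a finite or countable family of functions on an open set $\Omega$, with $0\leq u_j\leq1$ and $u_iu_j=0$ a.e.\ for $i\neq j$. Suppose that $\Delta u_j\leq\mu$ for all $j$, where $\mu\geq0$ is a Radon measure. Then $\Delta\sum_j u_j\leq2\mu$. If all $u_j$ vanish outside $\D$, then the restrictions of the measures to $\T$ satisfy $\Delta\sum_j u_j\leq\mu$.
\end{proposition}

\section{Main results}

We first describe the class of functions and the constant in the asymptotics. Then we state two technical theorems and deduce from them the results on Hankel operators and on rational approximation.

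\subsection{Functions with power singularities}

Let $Z=\{\zeta_1,\dots,\zeta_L\}\subset\T$, $L\geq1$, and put $Y=\ov\D\setminus Z$. Near $\zeta_\ell$ we use the coordinates
$$
z=\zeta_\ell e^{i\xi},\quad \xi=e^{-t+i\theta}.
$$
For large $t_0\geq1$, the half-strips $\Pi_\ell=\{t>t_0,\ 0\leq\theta\leq\pi\}$ are disjoint subsets of $Y$. Their \emph{sides} $\theta=0$ and $\theta=\pi$ lie on $\T$. Dirichlet integrals and Green's formula have the same form in the variables $(t,\theta)$ as in $z$. A function is called analytic on a set if it is analytic in a neighbourhood of it.

\begin{assumption}\label{A1}
The function $\varphi:\T\to\C$ is H\"older continuous, and it is analytic on $\T\setminus Z$. For each $\ell$, its restrictions to the sides $\theta=0$ and $\theta=\pi$ extend to analytic functions $\varphi_+$ and $\varphi_-$ on $\Pi_\ell$, which tend to $\varphi(\zeta_\ell)$ as $z\to\zeta_\ell$. The jump $\varphi_+-\varphi_-$ is not identically zero and is a finite sum of terms $\xi^\beta g(\xi)$, with $\beta>0$ and $g$ analytic at $0$.
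\end{assumption}

The jump is a convergent series in increasing powers of $\xi$. Hence, for some $c_\ell,\alpha_\ell,\delta>0$,
\begin{equation}
\begin{split}
\abs{\varphi_+-\varphi_-}&=c_\ell e^{-\alpha_\ell t}\bigl(1+O(e^{-\delta t})\bigr),\\
\partial_t\log(\varphi_+-\varphi_-)&=-\alpha_\ell+O(e^{-\delta t}).
\end{split}
\label{jump}
\end{equation}
We increase $t_0$ so that the modulus of the jump is positive and decreasing in $t$, and so that on each side its imaginary part either vanishes identically or has no zeros. Put
$$
A=\sum_{\ell=1}^L1/\alpha_\ell .
$$

\begin{assumption}\label{A2}
There is a compact polar set $S\subset Y$ such that every germ of $\varphi$ at a point of $\T\setminus(Z\cup S)$ continues analytically along every path in $Y\setminus S$ that starts at this point.
\end{assumption}

We may suppose that $S$ does not meet the half-strips.

\subsection{The reduced energy}

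Let both assumptions hold, and let $X$ be the covering of $Y\setminus S$ formed by all the germs obtained in Assumption~\ref{A2}. It need not be connected.

A \emph{cell} is an open disk $B$ with $\ov B\cap(Z\cup S)=\varnothing$ which either has its closure in $\D$, or is centred on $\T$ and has radius less than $1$. Over $B\cap\ov\D$, the covering consists of at most countably many distinct analytic functions $\varphi_j$, the \emph{branches} of $\varphi$. If $B$ is centred on $\T$, we denote by $\varphi_0$ the branch equal to $\varphi$ on $B\cap\T$. A function $u$ on $X$ is represented over a cell by a family $\{u_j\}$, with one function for each branch.

We call $u:X\to[0,1]$ \emph{admissible} if, over every cell,
\begin{enumerate}[(i)]
\item $u_j\in W^{1,2}(B\cap\D)$, and $u_iu_j=0$ a.e.\ for $i\neq j$;
\item $u_0$ has trace $1$ on $B\cap\T$ if $B$ is centred on $\T$.
\end{enumerate}
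The traces of the other $u_j$ then vanish. The sums
$$
v=\sum_ju_j,\qquad\abs{\nabla u}^2=\sum_j\abs{\nabla u_j}^2
$$
are defined a.e.\ on $\D$. Let $\D_\tau$ be the disk with the parts $t\geq\tau$ of all half-strips removed. We define the \emph{reduced energy} of $u$ and its infimum over admissible functions by
\begin{equation}
\cE(u)=\lim_{\tau\to\infty}\Bigl(\frac\pi4\int_{\D_\tau}\abs{\nabla u}^2-L\tau\Bigr),
\qquad \sE(\varphi)=\inf_u\cE(u).
\label{energy}
\end{equation}

The limit exists in $(-\infty,\infty]$. Indeed, let $u_\pm$ correspond to the branches $\varphi_\pm$ on $\Pi_\ell$. Then $u_+-u_-$ has traces $1$ and $-1$ on the two sides, and therefore
\begin{equation}
\int_0^\pi\sum_j\abs{\partial_\theta u_j}^2d\theta\geq4/\pi\quad\text{for a.e. }t>t_0 .
\label{mono}
\end{equation}
So the expression in brackets in \eqref{energy} is non-decreasing in $\tau$.

One should think of $\{v=0\}$ as a cut outside which $\varphi$ is single-valued, and of $\cE(u)$ as the finite part of the capacity of the condenser formed by this cut and $\T$. The renormalization is of the same kind as in the definition of a reduced modulus. The asymptotic coefficient is
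\begin{equation}
a(\varphi)=\Bigl(e^{\sE(\varphi)}\prod_{\ell=1}^Lc_\ell^{1/\alpha_\ell}\Bigr)^{1/A}.
\label{a}
\end{equation}

An admissible function is called \emph{balanced} if, for every cell and every $j$,
\begin{equation}
\Delta u_j\geq0\quad\text{and}\quad\Delta(2u_j-v)\leq0\quad\text{in }B\cap\D.
\label{bal}
\end{equation}
These inequalities, and their relation to minimal energy, come from the theory of segregated states \cite{CTV,WZ}. The version that we need is proved in Section~5.1.

\begin{lemma}\label{min}
If $u$ is balanced and $\cE(u)<\infty$, then $\cE(u)=\sE(\varphi)$.
\end{lemma}

\subsection{Extremal approximants}

We treat two cases together:
$$
\text{(R)}\quad K=[-1,1],\ \varkappa=2;\qquad\qquad\text{(H)}\quad K=\ov\D,\ \varkappa=1.
$$
An \emph{approximant} is a pair $(r,\eps)$, $\eps=e^{-\lambda}<1$, with the following properties. The function $r$ is meromorphic in $\D$ with $k<\infty$ poles, is continuous up to $\T$ and is analytic on $\T\setminus Z$. Moreover, $w=(\varphi-r)/\eps$ maps $\T$ into $K$. An approximant is \emph{$n$-extremal} if $k\leq n$ and
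\begin{itemize}
\item in case (R), there are $2(n+k)$ non-overlapping arcs of $\T$ on each of which $w$ takes both values $\pm1$;
\item in case (H), $\abs w=1$ on $\T$ and the winding number of $w$ is at most $-(n+k)$.
\end{itemize}
For sequences of approximants we usually omit the index $n$.

\begin{theorem}\label{core}
Let Assumption~$\ref{A1}$ hold, and let $(r_n,\eps_n)$ be $n$-extremal approximants with $\eps_n\to0$.
\begin{enumerate}[\rm(i)]
\item We have $2\pi^2n=A\lambda^2+O(\lambda)$.
\item If Assumption~$\ref{A2}$ also holds, then $\sE(\varphi)$ is finite, it is attained at a balanced function, and
$$
2\pi^2n=A\lambda^2+2A\lambda\log(\varkappa a(\varphi))+o(\lambda).
$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{complex}
Let $\varphi$ be real and satisfy both assumptions. Let $r_n$ be complex rational functions of degree at most $2n$, with $e^{-\lambda}=\norm{\varphi-r_n}_{L^\infty(\T)}\to0$. Then
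$$
2\pi^2n\geq A\lambda^2+2A\lambda\log(2a(\varphi))-o(\lambda).
$$
\end{theorem}

These theorems are proved in Sections~4 and 5. Solving for $\lambda$, we see that the two parts of Theorem~\ref{core} mean, respectively,
\begin{equation}
\eps_n\asymp e^{-\pi\sqrt{2n/A}}\qquad\text{and}\qquad\eps_n\sim\varkappa\,a(\varphi)\,e^{-\pi\sqrt{2n/A}}.
\label{solved}
\end{equation}
Here $\asymp$ denotes two-sided bounds with positive constants.

\subsection{Hankel operators and rational approximation}

\begin{theorem}\label{Hankel}
Under Assumption~$\ref{A1}$, we have $s_n(\varphi)\asymp e^{-\pi\sqrt{2n/A}}$. If Assumption~$\ref{A2}$ also holds, then
$$
\lim_{n\to\infty}e^{\pi\sqrt{2n/A}}s_n(\varphi)=a(\varphi).
$$
\end{theorem}

\begin{proof}
Since the jumps are not zero, $\varphi$ belongs to no class $H^\infty_n$. So $\eps=s_n(\varphi)$ is positive, and it tends to zero by compactness. Let $r$ be as in Proposition~\ref{AAK}. Then $\abs w=1$ on $\T$, so $w$ and $r$ are analytic on $\T\setminus Z$ by the reflection principle. Since $2k+m>n+k$, the pair $(r,\eps)$ is $n$-extremal in case (H) for large $n$. It remains to use \eqref{solved}.
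\end{proof}

For positive Hankel matrices with one singular point, the root-exponential asymptotics on the logarithmic scale goes back to H.~Widom \cite{Widom}. We now state our main result.

\begin{theorem}\label{main}
Let $f\in C[-1,1]$ be real, and let $\varphi(z)=f((z+z^{-1})/2)$ satisfy Assumption~$\ref{A1}$. Then $E_n(f)\asymp E_n^{\C}(f)\asymp e^{-\pi\sqrt{2n/A}}$. If Assumption~$\ref{A2}$ also holds, then
$$
\lim_{n\to\infty}e^{\pi\sqrt{2n/A}}E_n(f)=\lim_{n\to\infty}e^{\pi\sqrt{2n/A}}E^{\C}_n(f)=2a(\varphi).
$$
\end{theorem}

\begin{proof}
The substitution $x=(z+z^{-1})/2$ turns a rational function of degree $k$ with no poles on $[-1,1]$ into one of degree $2k$ with $k$ poles in $\D$. Hence $0<s_n(\varphi)\leq E_n^{\C}(f)\leq E_n(f)$, and $E_n(f)\to0$. By Proposition~\ref{Cheb}, the best real approximant becomes $n$-extremal in case (R), with $\eps=E_n(f)$. So \eqref{solved} gives the assertions on $E_n(f)$. The lower bounds for $E_n^{\C}(f)$ follow from Theorems~\ref{Hankel} and \ref{complex}.
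\end{proof}

\subsection{Explicit constants}

\begin{lemma}\label{explicit}
Let both assumptions hold, and let the points $\zeta_\ell$ be numbered in cyclic order.
\begin{enumerate}[\rm(i)]
\item Suppose that $L$ is even and that $\varphi$ coincides, on alternate arcs of $\T\setminus Z$, with two single-valued analytic functions on $Y\setminus S$. Then
$$
\sE(\varphi)=-\sum_{k\neq\ell}(-1)^{k+\ell}\log\abs{\zeta_k-\zeta_\ell}.
$$
\item If $S=\{0\}$ and the points $\zeta_\ell$ are equally spaced, then $\sE(\varphi)=L\log(4/L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h$ be the bounded harmonic function equal to $\pm1$ on alternate arcs. Placing $h^+$ and $h^-$ on the two branches, we obtain a balanced function. Up to sign, the conjugate of $h$ is $\wt h=\frac2\pi\sum_\ell(-1)^\ell\log\abs{z-\zeta_\ell}$, whose normal derivative vanishes on $\T\setminus Z$. On the arc $t=\tau$ in $\Pi_\ell$, up to errors $O(e^{-\tau})$,
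$$
\wt h=\frac2\pi\Bigl(-(-1)^\ell\tau+\sum_{k\neq\ell}(-1)^k\log\abs{\zeta_k-\zeta_\ell}\Bigr),\qquad
\partial_t\wt h=-\frac2\pi(-1)^\ell .
$$
Since $\int_{\D_\tau}\abs{\nabla h}^2=\sum_\ell\int_0^\pi\wt h\,\partial_t\wt h\,d\theta$, the result follows from Lemma~\ref{min}.

(ii) Let $\zeta_1=1$, and cut $\D$ along the radii ending at the points $\zeta_\ell$. In each sector, place the harmonic measure of its arc on the branch that continues $\varphi$ from this arc, and zero on all other branches. The two branches that meet along a radius are different. Near the radius the corresponding functions are $h^\pm$ for a harmonic $h$, by reflection. So we have a balanced function.

The map $z\mapsto z^{L/2}$ sends a sector onto a half-disk and replaces $\tau$ by $\tau-\log(L/2)$. By the computation in (i) for the points $\pm1$, each sector contributes $\tau-\log(L/2)+\log2+o(1)$ to $\frac\pi4\int_{\D_\tau}\abs{\nabla u}^2$.
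\end{proof}

\begin{proof}[Proof of Theorem~\ref{spline}]
For any $f$ as in \eqref{knots}, Assumption~\ref{A1} holds with $Z=\{e^{\pm i\theta_j}\}$. At $e^{\pm i\theta_j}$ the exponent is $d_j$ and the coefficient is $\abs{b_j}\sin^{d_j}\theta_j$. So $A=2/\gamma$, and Theorem~\ref{main} gives \eqref{Darrow} with the remainder $O(1)$.

For entire pieces, Assumption~\ref{A2} holds with $S=\{0\}$, and $X$ consists of one copy of $Y\setminus S$ for each distinct piece. This gives \eqref{splinelim} with
\begin{equation}
\sC=e^{\sE(\varphi)/2}\prod_{j=1}^m\sin\theta_j .
\label{C}
\end{equation}
Formula \eqref{Calt} follows from Lemma~\ref{explicit}(i), since $e^{i\theta_j}$ and $e^{-i\theta_j}$ have indices of opposite parity. For Chebyshev knots, use Lemma~\ref{explicit}(ii) with $L=2m$ and the identity $\prod_j\sin\theta_j=2^{1-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
For semialgebraic $f$, let $Z$ be the finite non-empty set where $\varphi$ is not analytic. On each side of a point of $Z$, the function $\varphi$ is a convergent Puiseux series in $\xi$. The jump is not zero, since otherwise the real function $\varphi$ would be analytic at this point by reflection. So Assumption~\ref{A1} holds with rational $\alpha_\ell$. The pieces are algebraic, so Assumption~\ref{A2} holds with a finite $S$.

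For $(1-x)^\alpha(1+x)^\beta$ we have $Z=\{1,-1\}$, $S=\{0\}$ and $e^{\sE(\varphi)}=4$. The exponents are $2\alpha$ and $2\beta$, and the coefficients are $2^{1+\beta-\alpha}\abs{\sin\pi\alpha}$ and $2^{1+\alpha-\beta}\abs{\sin\pi\beta}$. It remains to substitute these values into \eqref{a}.
\end{proof}

In the same way, $Z=\{\pm i\}$, $\alpha_\ell=\alpha$, $c_\ell=2\abs{\sin(\pi\alpha/2)}$ and $e^{\sE(\varphi)}=4$ give \eqref{Stahl}.

\section{Contributions of the singular points}

In this section only Assumption~\ref{A1} is used. Our goal is Lemma~\ref{local}, which expresses $n$ through quantities that live away from $Z$.

\subsection{Green's formula for the error}

Let $\nu$ be the equilibrium measure of $K$, that is, the arcsine distribution in case (R) and normalized arc length on $\T$ in case (H). The Green function
$$
G(y)=\log\varkappa+\int\log\abs{y-p}\,d\nu(p)
$$
equals $\log\abs{y+\sqrt{y^2-1}}$ or $\log^+\abs y$, respectively. It is non-negative and vanishes on $K$, and
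\begin{equation}
\bigl|G(y+b)-\log^+(\varkappa\abs b)\bigr|\leq C\min\{\abs b^{1/2},\abs b^{-1}\},\quad y\in K,\ b\in\C.
\label{G}
\end{equation}

Let $(r,\eps)$ be any approximant, and put $R=\norm\varphi_{L^\infty}+2$. Then $\log^+\abs{r/R}$ vanishes near $\T$. Therefore
$$
M=\Delta\log^+\abs{r/R}+2\pi\sum_{r(z)=\infty}\delta_z
$$
is a positive measure in $\D$ of mass $2\pi k$, supported on the set where $\abs r=R$.

For a function $g$ analytic on a relatively open set $\Omega\subset Y$, put
$$
w_g=(g-r)/\eps,\qquad V_g=G(w_g)-\log^+\abs{r/R}.
$$
On any set where $g$ is bounded, we have $G(w_g)=\log^+\abs{w_g}+O(1)$ and $\log^+\abs{r/R}=\log^+\abs{g-r}+O(1)$. Hence, uniformly in $(r,\eps)$,
\begin{equation}
\lambda-V_g=\min\bigl\{\lambda,\log^+\abs{g-r}^{-1}\bigr\}+O(1).
\label{V}
\end{equation}

Let $\phi$ be smooth up to $\T$ and compactly supported in $\Omega$, and let $\dn$ be the inner normal derivative. We apply Green's formula to $\log\abs{w_g-p}$ and integrate with respect to $\nu$. The poles cancel against those of $\log^+\abs{r/R}$, and we obtain
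\begin{equation}
\int\phi\,d(N_g+\sigma_g-M)=\int_\D V_g\Delta\phi+\int_\T V_g\dn\phi .
\label{Green}
\end{equation}
Here $N_g\geq0$ and $\sigma_g$ are the $\nu$-averages over $p$ of the measures
\begin{equation}
2\pi\sum_{z\in\D,\ w_g(z)=p}\delta_z
\qquad\text{and}\qquad
\pi\sum_{z\in\T,\ w_g(z)=p}\delta_z-d\arg(w_g-p),
\label{measures}
\end{equation}
and $d\arg h$ denotes the absolutely continuous measure $\operatorname{Im}(dh/h)$ on $\T$. By analyticity, the measures \eqref{measures} are locally bounded uniformly in $p\in K$. (If $w_g$ is constant, we omit one value of $p$.) The right-hand side of \eqref{Green} does not change if a constant is added to $V_g$.

Take $g=\varphi$ near $\T\setminus Z$, and write $\sigma=\sigma_\varphi$. Close to $\T$, the function $V_\varphi=G(w)$ is non-negative and subharmonic, and it vanishes on $\T$. Its extension by zero outside $\D$ is therefore subharmonic near $\T\setminus Z$, and \eqref{Green} shows that $\sigma\geq0$.

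Fix a non-increasing $\psi\in C^\infty(\R)$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $T>t_0$, let $\psi_T=\psi(t/T)$ on the half-strips and $\psi_T=1$ on the rest of $Y$. Put $m_T=\int_0^\infty\psi(t/T)\,dt$, and note that
$$
\int_\D\abs{\Delta\psi_T}+\int_\D\abs{\nabla\psi_T}^2\leq C/T .
$$
Below, $C$ and the constants in $O(\cdot)$ do not depend on $n$ or $T$, while $C_T$ may depend on $T$. All estimates are asserted for $n\geq n_0(T)$.

In \eqref{Green}, take $g=\varphi$ and a fixed $\phi$ supported close to $\T$, such that $0\leq\phi\leq\psi_T$ and $\phi=\psi_T$ on $\T$. In view of \eqref{V}, any sequence of approximants with $\lambda\to\infty$ satisfies
\begin{equation}
\int\psi_T\,d\sigma\leq\int\psi_T\,dM+C_T\lambda .
\label{one}
\end{equation}

\subsection{Boundary terms}

From now on in this section the approximants are $n$-extremal. For each $n$, choose $\tau>2T+\lambda^2$ so large that $\abs r<R$ and $\abs{w_{\varphi_\pm}-w(\zeta_\ell)}<1/2$ for $t\geq\tau$ in every half-strip. Put
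$$
\chi=\psi_\tau-\psi_T .
$$
On each half-strip, $\chi$ is a function of $t$ with values in $[0,1]$ and total variation $2$. Also, $\psi_\tau=1$ on the support of $M$.

On each of the $2L$ sides, one of the functions $\varphi_\pm$ equals $\varphi$. Call the other one $g$, and let $Q$ be the sum over all sides of the integrals $\int\chi\,d\sigma_g$. In case (H), write $w=e^{i\omega}$ locally on $\T$ and put $P=\int\psi_\tau\,(d\omega)^+$. In case (R), put $P=0$.

\begin{lemma}\label{flux}
We have $\int\psi_\tau\,d\sigma\geq2\pi(n+k)+P-C$ and $Q\geq-P/2-C$.
\end{lemma}

\begin{proof}
On a given side, $w_g=w+b$, where $b=(g-\varphi)/\eps$. By \eqref{jump}, the function $\abs b\asymp e^{\lambda-\alpha_\ell t}$ is monotone, $\abs{db}\leq C\abs b\,dt$, and $\arg b$ has total variation at most $C$.

\emph{Case} (R). The function $w$ is real on $\T$. By \eqref{measures}, every arc on which it takes both values $\pm1$ has $\sigma$-measure at least $\pi$. No such arc lies within the part $t\geq\tau$ of $\T$ around $\zeta_\ell$. So $\psi_\tau=1$ on all but at most $2L$ of the given arcs, which proves the first estimate.

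If $b$ is real on a side, then $\sigma_g\geq0$ there. Otherwise $w_g-p$ stays in one of the half-planes $\pm\operatorname{Im}y>0$. Then its argument is bounded, and integration by parts gives $\abs{\int\chi\,d\sigma_g}\leq C$.

\emph{Case} (H). For $\abs p=1$ we have $d\arg(w-p)=d\omega/2$, and the average of the first term in $\sigma$ is $\abs{d\omega}/2$. Hence $\sigma=(d\omega)^-$ and $\int\psi_\tau\,d\sigma=P-\int\psi_\tau\,d\omega$. By the choice of $\tau$, the last integral differs by $O(1)$ from $2\pi$ times the winding number. This proves the first estimate.

Fix $p\in\T$ and divide a side into intervals by the points where $\abs{b-p}=1$. At these points $\abs b\leq2$ and $\arg p=\arg b\pm\arccos(\abs b/2)$. Both functions on the right have bounded variation, so the $\nu$-average of the number of intervals is at most $C$.

On an interval where $\abs{b-p}<1$, the difference $\arg(w_g-p)-\omega$ stays in an interval of length $\pi$. Where $\abs{b-p}>1$, the same is true of $\arg(w_g-p)-\arg(b-p)$. By integration by parts, these differences contribute $O(1)$ per interval to $\int\chi\,d\arg(w_g-p)$.

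Further, the variation of $\arg(b-p)$ over the set $\abs{b-p}>1$ is bounded. Indeed, there $\abs{d\arg(b-p)}$ is at most $\abs{db}$ if $\abs b\leq2$, and at most $\abs{d\arg b}+2\abs{db}/\abs b^2$ if $\abs b>2$. Dropping the point masses in \eqref{measures} and averaging over $p$, we obtain
$$
\int\chi\,d\sigma_g\geq-\int\chi\,\nu\{p:\abs{b-p}<1\}\,d\omega-C
$$
on each side. It remains to note that $0\leq\nu\{p:\abs{b-p}<1\}\leq1/2$.
\end{proof}

\subsection{The counting formula}

Put
\begin{equation}
F(\lambda)=\sum_{\ell=1}^L\frac{(\lambda+\log(\varkappa c_\ell))^2}{\alpha_\ell}.
\label{F}
\end{equation}

\begin{lemma}\label{local}
For $n$-extremal approximants,
\begin{equation}
\Bigl|2\pi^2n-F(\lambda)+2Lm_T\lambda-\pi\int\psi_T\,dM\Bigr|
\leq\pi\int\psi_T\,d(\sigma-2M)+C\lambda/T .
\label{count}
\end{equation}
\end{lemma}

\begin{proof}
Let $N\geq0$ be the sum of $\int\chi\,d(N_{\varphi_+}+N_{\varphi_-})$ over all half-strips. By \eqref{V}, we have $\abs{V_{\varphi_\pm}}\leq\lambda+C$. We apply \eqref{Green} with $\phi=\chi$ and $g=\varphi_\pm$, and sum over the signs and over $\ell$:
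\begin{equation}
N+Q+\int\chi\,d(\sigma-2M)=O(\lambda/T).
\label{first}
\end{equation}
Since $\int\psi_\tau\,dM=2\pi k$, Lemma~\ref{flux} gives $\int\psi_\tau\,d(\sigma-2M)\geq2\pi(n-k)+P-C$. It also gives $\abs Q\leq Q+P+C$. Together with \eqref{first}, these inequalities yield
\begin{equation}
2\pi(n-k)+N+\abs Q\leq\int\psi_T\,d(\sigma-2M)+C\lambda/T .
\label{defect}
\end{equation}

Next we apply \eqref{Green} with $\phi=\chi\theta/\pi$ for $g=\varphi_+$, and with $\phi=\chi(1-\theta/\pi)$ for $g=\varphi_-$. Each of these test functions vanishes on the side where $g=\varphi$, and so does $V_g$. On the other side, $\phi=\chi$ and $\dn\phi=-\chi/\pi$. Summing, we find that
\begin{equation}
\int\chi\,dM=N'+Q+\frac1\pi\sum_\ell\int\chi\,\bigl(V_{\varphi_+}(t,\pi)+V_{\varphi_-}(t,0)\bigr)dt+O(\lambda/T),
\label{second}
\end{equation}
where $0\leq N'\leq N$.

Let $h_\ell(t)=\lambda+\log(\varkappa c_\ell)-\alpha_\ell t$. By \eqref{jump} and \eqref{G}, each of the two boundary functions in \eqref{second} differs from $h_\ell^+$ by a function whose $L^1(dt)$-norm is at most $C$. Moreover,
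$$
\int\chi h_\ell^+\,dt=\frac{(\lambda+\log(\varkappa c_\ell))^2}{2\alpha_\ell}-m_T\lambda+O(T^2).
$$
Thus $\pi\int\chi\,dM=\pi(N'+Q)+F(\lambda)-2Lm_T\lambda+O(\lambda/T)$. We substitute this into the identity
$$
2\pi n=2\pi(n-k)+\int\psi_T\,dM+\int\chi\,dM
$$
and use \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}{\rm(i)}]
The right-hand side of \eqref{count} is non-negative. Comparing this with \eqref{one}, we see that
\begin{equation}
\int\psi_T\,dM\leq C_T\lambda\quad\text{for every }T>t_0 .
\label{apriori}
\end{equation}
By \eqref{one}, the same bound holds for $\sigma$. It remains to use \eqref{count} with a fixed $T$.
\end{proof}

\section{Interaction of the singular points}

Here both assumptions are in force. We extend $\psi_T$ to a non-negative function in $C_0^\infty(\C\setminus Z)$. Averaging the expression in \eqref{energy} over $\tau$ with the weight $-\frac{d}{d\tau}\psi(\tau/T)$, we see that
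\begin{equation}
\cE(u)=\lim_{T\to\infty}\Bigl(\frac\pi4\int_\D\psi_T\abs{\nabla u}^2-Lm_T\Bigr)
\label{smooth}
\end{equation}
for every admissible $u$.

\subsection{Proof of Lemma~\ref{min}}

Let $\wt u$ be admissible with $\cE(\wt u)<\infty$, and let $\wt v=\sum_j\wt u_j$. Over a cell $B$, the functions $v$ and $\wt v$ belong to $W^{1,2}(B\cap\D)$. For $0\leq\phi\in C_0^\infty(B)$, the functions $\phi(\wt u_j-u_j)^\pm$ are non-negative and belong to $W_0^{1,2}(B\cap\D)$. So \eqref{bal} gives
$$
\int_\D\Bigl(\nabla(2u_j-v)\cdot\nabla\bigl(\phi(\wt u_j-u_j)^+\bigr)-\nabla u_j\cdot\nabla\bigl(\phi(\wt u_j-u_j)^-\bigr)\Bigr)\geq0 .
$$
We sum over $j$, which is legitimate because at almost every point at most two terms are non-zero. Where $v=0$, the sum of the integrands vanishes a.e. Where $u_i>0$, it equals $\nabla v\cdot\nabla(\phi q)$, with $q=2\wt u_i-\wt v-v$. There we have $2\nabla v\cdot\nabla q\leq\abs{\nabla\wt u}^2-\abs{\nabla u}^2$.

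Put $q=0$ where $v=0$. Then $q$ does not depend on the cell, $\abs q\leq2$, and
\begin{equation}
\int_\D\phi\bigl(\abs{\nabla\wt u}^2-\abs{\nabla u}^2\bigr)+2\int_\D q\,\nabla v\cdot\nabla\phi\geq0 .
\label{var}
\end{equation}
By a partition of unity, \eqref{var} holds for $\phi=\psi_T(1-\beta_i)$, where the $\beta_i$ are the functions associated with $S$ in Section~2.2. Hence it holds for $\phi=\psi_T$.

Since $\cE(u)<\infty$, inequality \eqref{mono} shows that $\partial_tv\in L^2(\Pi_\ell,dt\,d\theta)$. So for $\phi=\psi_T$ the last integral in \eqref{var} is $O(T^{-1/2})$. Now \eqref{smooth} gives $\cE(\wt u)\geq\cE(u)$. \qed

\subsection{The limit of the error}

We extend admissible functions to the exterior of $\ov\D$ by setting $v=u_0=1$ and $u_j=0$ for $j\neq0$. The approximants in the next lemma need not be extremal.

\begin{lemma}\label{limit}
Let a sequence of approximants with $\lambda\to\infty$ satisfy \eqref{apriori}. Then, along a subsequence, $M/\lambda$ and $\sigma/\lambda$ converge vaguely on $Y$ to positive measures $\mu$ and $s$, and $s\leq\mu$ on $S$. Moreover, there is an admissible function $u$ such that
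\begin{enumerate}[\rm(i)]
\item $\Delta u_j\leq\mu$ in every cell, and $\Delta u_0\leq\mu-s$ in every cell centred on $\T$;
\item $\Delta v\leq2\mu-s$ in $\C\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measures converge along a subsequence by \eqref{apriori} and \eqref{one}. For a branch $g=\varphi_j$, the functions $1-V_g/\lambda$ are locally uniformly bounded by \eqref{V}. In $\D$, their Laplacians are at most $M/\lambda$ by \eqref{Green}. By a diagonal argument, we may assume that they converge a.e.\ on $X$ to a function $u$ with values in $[0,1]$. Clearly, $\Delta u_j\leq\mu$ in $B\cap\D$.

If $u_j(z)>0$ at a point of convergence, then $r(z)\to\varphi_j(z)$ by \eqref{V}. Distinct branches agree only on a discrete set. Hence $u_iu_j=0$ a.e.\ for $i\neq j$.

Let us pass to the boundary. Since $V_\varphi=0$ on $\T$, formula \eqref{Green} gives
$$
-\int_\D V_\varphi\Delta\phi\leq\int\phi\,d(M-\sigma),\quad\phi\geq0 .
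$$
Dividing by $\lambda$, we obtain $\Delta u_0\leq\mu-s$ in a neighbourhood of the whole set $\T\setminus Z$. By Lemma~\ref{Sob}, the measure $\Delta u_0$ vanishes on $S$, and so $s\leq\mu$ on $S$.

Now let $g=\varphi_j$ with $j\neq0$, and let $\phi\geq0$ be supported away from the zeros of $g-\varphi_0$. On the part of $\T$ in the support of $\phi$, we have $\eps(w_g-p)=g-\varphi+O(\eps)$. Hence $w_g-p$ has no zeros there, and its argument and $\lambda-V_g$ stay bounded as $n\to\infty$. By integration by parts, $\int\phi\,d\sigma_g$ stays bounded too. Applying \eqref{Green} with $V_g-\lambda$ in place of $V_g$, we get
$$
\int_\D(\lambda-V_g)\Delta\phi\leq\int\phi\,dM+O(1),
$$
with a constant depending on $g$ and $\phi$. Thus $\Delta u_j\leq\mu$ in the cell outside a finite set, and therefore in the whole cell by Lemma~\ref{Sob}. This proves (i).

By the same lemma, applied to slightly larger cells, the extended functions $u_j$ belong to $W^{1,2}(B)$. So $u$ is admissible.

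In every cell, Proposition~\ref{ESlemma} gives $\Delta v\leq2\mu$. On $\T$ it gives $\Delta(v-u_0)\leq\mu$, so that $\Delta v\leq2\mu-s$ there. Since $s$ is carried by $\T$, this proves (ii) off $S$. By Lemma~\ref{Sob}, $\Delta v$ is a measure in $\C\setminus Z$ that vanishes on $S$, while $2\mu-s\geq0$ on $S$.
\end{proof}

For this function $u$ we have $v\in W^{1,2}_{\rm loc}(\C\setminus Z)$ and $\abs{\nabla v}=\abs{\nabla u}$ a.e.\ in $\D$.

\begin{lemma}\label{equality}
If the approximants in Lemma~$\ref{limit}$ are $n$-extremal, then $u$ is balanced and
\begin{equation}
\int\psi_T\,d(2\mu-s)=O(1/T),\qquad 2\int\psi_T\,d\mu=\int_\D\psi_T\abs{\nabla u}^2+O(1/T).
\label{eq}
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{count} is non-negative, so $\int\psi_T\,d(2\mu-s)\leq C/T$. On the other hand,
$$
\int\psi_T\,d(\Delta v)=\int_\D(v-1)\Delta\psi_T=O(1/T).
$$
Hence the integral of $\psi_T$ against the positive measure $2\mu-s-\Delta v$ is at most $C/T$. As $\psi_T$ increases to $1$ on $Y$, it follows that
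\begin{equation}
\Delta v=2\mu-s .
\label{sat}
\end{equation}
This proves the first relation in \eqref{eq}.

In $B\cap\D$ we now have $\Delta(2u_j-v)\leq2\mu-2\mu=0$. Proposition~\ref{ESlemma}, applied to the family without $u_j$, gives $\Delta(v-u_j)\leq2\mu$, that is, $\Delta u_j\geq0$. So $u$ is balanced.

Next we locate the measures $\mu$ and $s$. On $S$ we have $0=2\mu-s\geq\mu$, so both measures vanish on $S$.

In $B\cap\D$, the functions $u_j$, $v$ and $v-2u_j$ are bounded and subharmonic. We take their upper semicontinuous representatives, for which every point is a Lebesgue point. Then the identity $u_j=(2u_j-v)^+$ holds everywhere. So $u_j$ is also lower semicontinuous, and hence continuous. Further, $\Delta v=\sum_j\Delta u_j$, and Jensen's formula with monotone convergence shows that $v=\sum_ju_j$ everywhere. On the open set $\{u_j>0\}$, the function $v=u_j=2u_j-v$ is harmonic. Consequently, $v=0$ $\mu$-a.e.\ in $\D\setminus S$.

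Let $B$ be centred on $\T$. In $B\cap\D$, the function $1+v-2u_0\geq1-u_0$ is subharmonic and belongs to $W^{1,2}$. Its trace on $B\cap\T$ is zero. It is majorized by the harmonic function with the same trace on $\partial(B\cap\D)$, so it tends to zero at $B\cap\T$. Therefore $v=u_0$ near $B\cap\T$, and $v$ is continuous and equal to $1$ on $B\cap\T$. Comparing \eqref{sat} with $\Delta u_0\leq\mu-s$, we see that $\mu(B\cap\T)=0$.

Thus the radial mollifications $v_\delta$ of $v$ tend to $0$ $\mu$-a.e.\ and to $1$ $s$-a.e. We test \eqref{sat} against $\psi_T(1-v_\delta)$ and let $\delta\to0$:
$$
2\int\psi_T\,d\mu=-\int\nabla v\cdot\nabla\bigl(\psi_T(1-v)\bigr)
=\int_\D\psi_T\abs{\nabla v}^2-\frac12\int_\D(1-v)^2\Delta\psi_T .
$$
This gives the second relation in \eqref{eq}.
\end{proof}

\subsection{Proof of Theorem~\ref{core}(ii)}

In view of \eqref{a} and \eqref{F}, we have to show that
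\begin{equation}
e_n:=\frac{2\pi^2n-F(\lambda)}{2\lambda}\to\sE(\varphi).
\label{en}
\end{equation}
The sequence $e_n$ is bounded by part (i). Let $e_*$ be its limit along a subsequence. By \eqref{apriori}, Lemmas~\ref{limit} and \ref{equality} apply to this subsequence. Dividing \eqref{count} by $2\lambda$, letting $n\to\infty$ and using \eqref{eq}, we obtain
$$
\Bigl|e_*+Lm_T-\frac\pi4\int_\D\psi_T\abs{\nabla u}^2\Bigr|\leq C/T .
$$
By \eqref{smooth}, this means that $\cE(u)=e_*<\infty$. Since $u$ is balanced, Lemma~\ref{min} gives $e_*=\sE(\varphi)$. \qed

\subsection{Proof of Theorem~\ref{complex}}

Put $r^*(z)=\ov{r(1/\bar z)}$, so that $r^*=\bar r$ on $\T$. Both $(r,\eps)$ and $(r^*,\eps)$ are approximants with $K=\ov\D$. The corresponding measures $M$ and $M^*$ have total mass at most $4\pi n$. In this proof we define $G$, $F$, $h_\ell$ and $e_n$ as in case (R). We must show that $\liminf e_n\geq\sE(\varphi)$.

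Consider the continuous plurisubharmonic function
$$
H(y,y^*)=\max\{G(2yy^*-1),\log\abs y,\log\abs{y^*}\}.
$$
It equals $\log^+\abs y+\log^+\abs{y^*}+O(1)$, and it vanishes when $y^*=\bar y$ and $\abs y\leq1$. On $\Pi_\ell$, put
$$
W_\pm=H\Bigl(\frac{\varphi_\pm-r}\eps,\frac{\varphi_\pm-r^*}\eps\Bigr)-\log^+\abs{r/R}-\log^+\abs{r^*/R}.
$$
As in \eqref{V}, we have $\abs{W_\pm}\leq2\lambda+C$. The inequality $\Delta W_\pm\geq-M-M^*$ holds away from the poles, and hence at the poles by Lemma~\ref{Sob}. We now use the cutoff
$$
\chi(t)=\bigl(1-\psi(t/T)\bigr)\bigl(1-\psi(\lambda^{-1/3}h_\ell(t))\bigr),
$$
for which
$$
\int\abs{\chi''}\,dt\leq C/T,\qquad
\int\chi h_\ell\,dt=\frac{(\lambda+\log(2c_\ell))^2}{2\alpha_\ell}-m_T\lambda+O(\lambda^{2/3}).
$$

The function $W_+$ is continuous and equal to zero on the side $\theta=0$. On the side $\theta=\pi$, put $b=(\varphi_+-\varphi)/\eps$. Both arguments of $H$ equal $b+O(1)$ there, and $\abs b$ is large on the support of $\chi$. So near this part of the side $W_+=\log\abs\Phi$, where $\Phi$ is analytic and $\Phi=4b^2(1+O(1/b))$ on the side itself. It follows that, on this side,
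$$
\int\chi W_+\,dt=2\int\chi h_\ell\,dt+O(1),\qquad
\Bigl|\int\chi\,\dn W_+\,dt\Bigr|=\Bigl|\int\chi\,d\arg\Phi\Bigr|=O(1).
$$

Let $\beta_\delta(\theta)$ be a smooth convex function that vanishes near $0$ and equals $\theta-\delta$ for $\theta>2\delta$. We apply Green's formula to $W_+$ and $\chi\beta_\delta/\pi$, and let $\delta\to0$. The term containing $\beta_\delta''$ tends to zero because $W_+(t,0)=0$. We obtain
$$
\int\chi\,\frac\theta\pi\,d(M+M^*)\geq\frac2\pi\int\chi h_\ell\,dt-C\lambda/T .
$$
The function $W_-$ gives the same inequality with $1-\theta/\pi$ in place of $\theta/\pi$. We add these inequalities over all half-strips. Since $\psi_T+\chi\leq1$, the result is
\begin{equation}
e_n\geq\frac{\pi}{4\lambda}\int\psi_T\,d(M+M^*)-Lm_T-C/T .
\label{cx}
\end{equation}

We may assume that $\liminf e_n<\infty$, and pass to a subsequence along which it is a limit. By \eqref{cx}, both $M$ and $M^*$ satisfy \eqref{apriori}. Let $u,\mu$ and $u^*,\mu^*$ be given by Lemma~\ref{limit}. Since $\Delta v\leq2\mu$, inequality \eqref{Cacc} shows that
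$$
\int_\D\psi_T\abs{\nabla u}^2\leq2\int\psi_T\,d\mu+C/T,
$$
and similarly for $u^*$. Letting $n\to\infty$ and then $T\to\infty$ in \eqref{cx}, we conclude from \eqref{smooth} that $\liminf e_n\geq\frac12(\cE(u)+\cE(u^*))\geq\sE(\varphi)$. \qed

\appendix
\section{Functions with disjoint supports}

Here we prove Proposition~\ref{ESlemma}. The blow-up argument is an adaptation of the proof by X.~Tolsa and A.~Volberg \cite{TV} of Tsirelson's theorem on triple points.

For the first assertion it suffices to consider finite families. Put $\eta=\mu+\sum_j\abs{\Delta u_j}$ and write $\Delta u_j=k_j\eta$. Since $k_j\leq d\mu/d\eta$, it is enough to show that at $\eta$-a.e.\ point at most two of the densities $k_j$ are non-zero.

Let $B_\rho$ be the disk of radius $\rho$ centred at $x$. For $\eta$-a.e.\ $x$, the point $x$ is a Lebesgue point of all $k_j$ with respect to $\eta$, and $\liminf_{\rho\to0}\rho^{-2}\eta(B_\rho)>0$. The latter implies that $\eta(B_{2\rho})\leq8\eta(B_\rho)$ along a sequence $\rho\to0$. Suppose that $k_1(x)k_2(x)k_3(x)\neq0$ at such a point, and consider
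$$
u_j^\rho(y)=u_j(x+\rho y)/\eta(B_\rho),\quad\abs y<2,\quad j=1,2,3 .
$$
The measures $\Delta u_j^\rho$ have bounded total variation. Along a subsequence they converge vaguely to $k_j(x)\eta_0$, with a common measure $\eta_0\neq0$.

Write $u_j^\rho$ as the sum of the logarithmic potential of $\Delta u_j^\rho$ and a harmonic function. Along a further subsequence, the potentials converge in $L^1$ and a.e. Since $u_j^\rho\geq0$, the negative parts of the harmonic functions are bounded in $L^1$, and hence locally uniformly. By Harnack's principle, we may assume that each $u_j^\rho$ either tends to $+\infty$ a.e., or converges in $L^1_{\rm loc}$ and a.e.\ to a function $u_j^0$ with $\Delta u_j^0=k_j(x)\eta_0$.

If one of the three functions tends to $+\infty$, then the other two tend to zero a.e., which contradicts $\eta_0\neq0$. So all three converge, and the limits are non-zero and have pairwise zero products. The function $k_2(x)u_1^0-k_1(x)u_2^0$ is harmonic. It vanishes a.e.\ on the set $\{u_3^0>0\}$, which has positive area, so it vanishes identically. Together with $u_1^0u_2^0=0$, this gives $u_1^0=0$, a contradiction.

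For the second assertion, let $*$ denote reflection in $\T$, and work in a symmetric neighbourhood of a point of $\Omega\cap\T$. Apply the first assertion to the family of all $u_j$ and $u_j^*$, with the measure equal to $\mu$ on $\ov\D$ and to $\mu^*$ outside $\ov\D$. The measures $\Delta\sum_ju_j$ and $\Delta\sum_ju_j^*$ agree on $\T$. Hence $2\Delta\sum_ju_j\leq2\mu$ on $\T$. \qed

\end{document}
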